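\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\F{{\mathbb F}}\def\N{{\mathbb N}}\def\sss{{\mathbb S}}
\def\Spec{{\rm Spec\,}}\def\sspec{{\mathfrak{Spec}}}
\def\cO{{\mathcal O}}\def\cC{{\mathcal C}}\def\cH{{\mathcal H}}
\def\one{{\mathbf 1}}\def\id{{\rm id}}

\begin{document}

\title[On the absolute square of $\Spec\Z$]{On the absolute square of $\Spec \Z$\\ Frobenius correspondences and the explicit formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Frobenius correspondences $\Psi_n$, $n\geq 1$, on the square of $\Spec\Z$ over the absolute base $\sss$, that is on the smash product $H\Z\wedge H\Z$ of Segal's $\Gamma$-rings, and we compute their intersections. They come from the fact that, for every ring, the map $r\mapsto r^n$ extends to a morphism of $\Gamma$-rings with values in divided powers. For $n>1$ the fibre product of $\Psi_n$ with the diagonal is $\Spec\F_p$ if $n$ is a power of a prime $p$, and is empty otherwise. The same computation expresses the Hasse--Weil zeta function of any scheme of finite type over $\Z$ in terms of fixed points. Adding an archimedean term which counts Hermitian lines, we obtain an intersection pairing whose scaling limit is Weil's explicit formula, for all Artin $L$-functions over $\Q$ and with the correct conductors. The asymptotic Castelnuovo--Severi inequality for this pairing is equivalent to the Riemann hypothesis for these functions together with Artin's conjecture. Finally, we show that the Connes--Consani spectrum of the square is reduced to the diagonal, so that the correspondences are carried by the algebra and not by the topology.
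\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Segal's $\Gamma$-rings, or $\sss$-algebras, form a category which contains ordinary rings and in which $\Z$ is no longer initial. Connes and Consani proposed it in \cite{CCprel} as the algebra underlying $\Spec \Z$, and in \cite{CCaff} they developed the corresponding affine geometry. A main reason to look for such a base is Weil's proof of the Riemann hypothesis for a curve $C$ over a finite field. That proof takes place on the surface $C\times C$. The graphs of the powers of the Frobenius are divisors on it, their intersection numbers count the points of $C$, and the Castelnuovo--Severi inequality locates the zeros. The search for a square of $\Spec\Z$ carrying such divisors goes back to Haran \cite{Haran} and Manin \cite{Manin}. Over $\sss$ the square exists: it is the coproduct $H\Z\wedge H\Z$, which is not isomorphic to $H\Z$ (\cite{CCprel}, Proposition 7.4). To our knowledge no Frobenius divisor has been constructed on it.

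Parts of Weil's picture are available elsewhere. In \cite{Haran} and \cite{Weng} the surface is hypothetical and the intersection numbers are prescribed by the explicit formula. In \cite{Connes,CCM} they are traces on the adele class space. The square of the arithmetic site \cite{CCas} has Frobenius correspondences, in characteristic one. Curves which meet only when the ratio of their indices is a prime power occur in Borger's Witt vector geometry \cite{Borger} and in cyclotomic geometry \cite{LeBruyn}. Recently Lee \cite{Lee} has recovered the complete explicit formula from cyclotomic intersections and Green functions on an auxiliary projective line.

In the present paper we construct the Frobenius divisors on the absolute square itself. For every ring $R$ and every $n\geq 1$, the map $r\mapsto r^n$ extends to a morphism of $\sss$-algebras $\varphi_n:HR\to\Psi_n(R)$, where $\Psi_n(R)$ is an $HR$-algebra of symmetric tensors. This defines a correspondence $\Psi_n$ on $HR\wedge HR$, and $\Psi_1$ is the diagonal $\Delta$. The first main result, Theorem \ref{thmfix}, computes the fibre product of $\Psi_n$ with $\Delta$ in the category of all $\sss$-algebras. For $R=\Z$ and $n>1$ it gives
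\[
\Psi_n\cap\Delta=\begin{cases}\Spec\F_p&\text{if $n$ is a power of the prime $p$,}\\ \emptyset&\text{otherwise.}\end{cases}
\]
Thus the von Mangoldt function $\Lambda(n)$ is the arithmetic degree of a fixed point scheme. The same holds for the coefficients of the logarithmic derivative of any Hasse--Weil zeta function (Corollary \ref{corhw}).

We then intersect two arbitrary correspondences and include the archimedean place. For $\Z$ the result is, with $m<n$ and $\Lambda(x)=0$ for $x\notin\N$,
\begin{equation}\label{matrix}
\Psi_m\cdot\Psi_n=\Lambda\Big(\frac nm\Big)+\frac1{2(n-m)}+\frac1{2(n+m)},\qquad
\Psi_m\cdot\Psi_m=\log\frac{2\pi}m+\frac1{4m}.
\end{equation}
The second main result, Theorem \ref{thmexplicit}, states that these numbers produce the whole explicit formula. For $f\in C_c^\infty(\R_+^*)$ let $\hat f(s)=\int f(u)u^{s-1}du$ and $D_N(f)=\sum_nf(n/N)\Psi_n$. Then
\[
\lim_{N\to\infty}\frac{D_N(f_1)\cdot D_N(f_2)}N=\hat f_1(0)\hat f_2(1)+\hat f_1(1)\hat f_2(0)-\sum_\rho\hat f_1(1-\rho)\hat f_2(\rho),
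\]
where $\rho$ runs through the non-trivial zeros of $\zeta$. We prove this for the ring of integers of any Galois extension of $\Q$. All Artin $L$-functions then appear, and their conductors are intersection numbers. By Corollary \ref{corcs} the asymptotic Castelnuovo--Severi inequality is equivalent to the Riemann hypothesis for these functions together with Artin's holomorphy conjecture.

The terms of \eqref{matrix} do not all have the same status. The term $\Lambda(n/m)$ is the degree of a scheme which we compute (Theorem \ref{thminc}). The archimedean term is, as in Arakelov theory, a definition: it is the mass of a groupoid of Hermitian lines. The self-intersections are determined from the other numbers by two rules (Proposition \ref{propself}). We do not construct linear equivalence or a Riemann--Roch theorem on the square, and we give no geometric proof of the inequality. Proofs of the extended Riemann hypothesis and of Artin's conjecture have recently been announced, see \cite{ERH}. We have not checked them and do not use them; if they are correct, the inequality holds unconditionally.

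The paper is organized as follows. Section \ref{sectlinear} contains preliminaries on linear $\sss$-algebras. In Section \ref{sectfrob} we construct the $\Psi_n$ and characterize them by a universal property. Section \ref{sectfix} computes their fixed points and their incidences. In Section \ref{sectspec} we determine the spectrum of the square in the sense of \cite{CCaff}. Theorem \ref{thmspec} shows that it is the diagonal, which explains why intersections must be computed on the algebras. The pairing is defined in Section \ref{sectpair} and its scaling limit is obtained in Section \ref{sectexplicit}. In Section \ref{sectrel} we compare the construction with earlier ones, and the Appendix recalls the explicit formula in the form that we use.

\section{Linear $\sss$-algebras}\label{sectlinear}

In this section we fix notations and show that morphisms between linear $\sss$-algebras are additive under a mild condition. This is used in \S\ref{sectinc}.

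\subsection{Notations}

All rings and $\sss$-algebras are commutative. An $\sss$-algebra $A$ assigns a pointed set $A(X_+)$ to each finite set $X$. We view a pointed map $X_+\to Y_+$ as a partially defined map $f:X\to Y$ and write $f_*$ for its action. The product $A(X_+)\times A(Y_+)\to A((X\times Y)_+)$ is written $ab$ and fulfills $(f\times g)_*(ab)=f_*(a)g_*(b)$. The unit provides elements $1_x\in A(X_+)$, and $a1_y$ is the image of $a$ under $x\mapsto(x,y)$. For $a,b\in A(X_+)$ we set $a\odot b:=\delta_*(ab)$, where $\delta:X\times X\to X$ is the partial map $(x,x)\mapsto x$. All morphisms preserve $\odot$.

For a ring $R$ one has $HR(X_+)=R^X$, with $f_*$ given by summation over the fibres and $(\xi\eta)_{(x,y)}=\xi_x\eta_y$. We write $\one$ for the vector with all coordinates $1$, and $\xi^{[n]}$ for the vector $(\xi_x^n)$.

The smash product is the coproduct of $\sss$-algebras. Thus an $HR\wedge HR$-algebra is an $\sss$-algebra with two morphisms from $HR$, and we call it a \emph{correspondence}. The \emph{diagonal} $\Delta$ is $HR$ with the identity taken twice. Fibre products over the square are pushouts of $\sss$-algebras.

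\subsection{Additivity of morphisms}

\begin{defn}
An $\sss$-algebra $B$ is \emph{linear} if the $B(X_+)$ are abelian groups, pointed by $0$, the maps $f_*$ are additive and the product is biadditive.
\end{defn}

In that case $B(1_+)$ is a ring, and $\lambda(\xi):=\sum_x\xi_x1_x$ defines a morphism $\lambda:H(B(1_+))\to B$. If $B(1_+)$ is an algebra over a ring $k$ and $S$ is a $k$-algebra, we let $S\otimes_kB$ be the linear $\sss$-algebra $X_+\mapsto S\otimes_kB(X_+)$.

\begin{lem}\label{lemadd}
Let $B,B'$ be linear and let $\theta:B\to B'$ be a morphism of $\sss$-algebras such that $\theta(\lambda(1,1))=\lambda(1,1)$. Then $\theta$ is additive.
\end{lem}
\begin{proof}
Let $Y=X\times\{1,2\}$. Consider the partial maps $p_j:Y\to X$, $(x,j)\mapsto x$, for $j=1,2$, and $q:Y\times\{1,2\}\to X$, $((x,j),j)\mapsto x$. In any linear $\sss$-algebra one has
\[
q_*(c\,\lambda(1,1))=(p_1)_*c+(p_2)_*c
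\]
for every $c$ at level $Y_+$. Given $a_1,a_2\in B(X_+)$, let $c$ be the sum of their images under the two inclusions $X\to Y$, so that $(p_j)_*c=a_j$. Applying the formula to $c$ and to $\theta(c)$ gives $\theta(a_1+a_2)=\theta(a_1)+\theta(a_2)$.
\end{proof}

\section{The Frobenius correspondences}\label{sectfrob}

In this section we define the correspondences $\Psi_n$ and show that they account for all functorial morphisms from a ring to its linear extensions.

\subsection{The $\sss$-algebra $\Psi_n(R)$}

\begin{defn}\label{defpsi}
Let $R$ be a ring and $n\geq1$. We let $\Psi_n(R)(X_+)$ be the $R$-module of symmetric functions $a:X^n\to R$, with
\[
(f_*a)(y_1,\dots,y_n)=\sum_{f(x_i)=y_i}a(x_1,\dots,x_n),
\]
\[
(ab)\big((x_1,y_1),\dots,(x_n,y_n)\big)=a(x_1,\dots,x_n)\,b(y_1,\dots,y_n),
\]
and with $1_x$ the indicator function of $(x,\dots,x)$.
\end{defn}

This is a linear $\sss$-algebra with $\Psi_n(R)(1_+)=R$, in which $\odot$ is the pointwise product of functions. For $\alpha\in\N^X$ with $|\alpha|=n$, let $e_\alpha$ be the indicator function of the tuples in which each $x$ occurs $\alpha_x$ times. The $e_\alpha$ form a basis. Hence $\Psi_n(R)=R\otimes\Psi_n(\Z)$, and $\Psi_n(R)(X_+)$ is the $n$-th divided power of $R^X$ \cite{Roby}. We set
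\begin{equation}\label{phin}
\varphi_n(\xi)(x_1,\dots,x_n):=\xi_{x_1}\cdots\xi_{x_n},\qquad\text{that is}\quad\varphi_n(\xi)=\sum_\alpha\xi^\alpha e_\alpha.
\end{equation}
We let $d_n$ be the greatest common divisor of the $\binom ni$, $0<i<n$. Thus $d_1=0$, $d_n=p$ if $n>1$ is a power of the prime $p$, and $d_n=1$ otherwise. Finally, for $a\in\Psi_n(R)(X_+)$ we define $a^\circ\in R^X$ by $a^\circ_x=a(x,\dots,x)$.

\begin{lem}\label{lemphi}
$(i)$~The map $\varphi_n:HR\to\Psi_n(R)$ is a morphism of $\sss$-algebras, equal to $r\mapsto r^n$ at level $1_+$.\newline
$(ii)$~The map $a\mapsto a^\circ \bmod d_n$ is a surjective morphism $\varpi:\Psi_n(R)\to H(R/d_nR)$.
\end{lem}
\begin{proof}
$(i)$~Compatibility with products and units is clear. The equality $f_*\varphi_n(\xi)=\varphi_n(f_*\xi)$ is the expansion of the product $\prod_i\sum_{f(x)=y_i}\xi_x$.\newline
$(ii)$~Only naturality needs a proof. The value $(f_*a)(y,\dots,y)$ is the sum of $a$ over $f^{-1}(y)^n$. The orbit of a non-constant tuple under the symmetric group has cardinality divisible by some $\binom ni$ with $0<i<n$. Hence only the constant tuples contribute modulo $d_n$.
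\end{proof}

\begin{defn}
Let $\sigma$ be an endomorphism of $R$. The \emph{Frobenius correspondence} $\Psi_{n,\sigma}$ is $\Psi_n(R)$ endowed with the two morphisms $\lambda$ and $\varphi_n\circ H\sigma$ from $HR$. We write $\Psi_n$ for $\Psi_{n,\id}$, so that $\Psi_1=\Delta$.
\end{defn}

\begin{rem}
The Frobenius morphisms compose as expected. The $m$-th symmetric tensors of $\Psi_n(R)(X_+)$ are the functions on $X^{mn}$ invariant under the wreath product, and they contain $\Psi_{mn}(R)(X_+)$. The map $b\mapsto b^{\otimes m}$ extends $\varphi_m$ to $\Psi_n(R)$, and $\varphi_n(\xi)^{\otimes m}=\varphi_{mn}(\xi)$.
\end{rem}

\subsection{The universal property}

\begin{lem}\label{lempolar}
Let $B$ be a linear $\sss$-algebra such that $B(1_+)$ is a $k$-algebra. A family of $k$-linear maps $\theta:\Psi_n(k)(X_+)\to B(X_+)$ is a morphism of $\sss$-algebras if and only if $\theta_S\circ\varphi_n:HS\to S\otimes_kB$ is a morphism for every $k$-algebra $S$, where $\theta_S=\id_S\otimes\theta$.
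\end{lem}
\begin{proof}
The condition is clearly necessary. Conversely, let $S$ be the polynomial ring over $k$ in variables $s=(s_x)$ and $t=(t_y)$. One has
\[
f_*\theta_S\varphi_n(s)=\theta_Sf_*\varphi_n(s),\qquad\theta_S\varphi_n(s)\,\theta_S\varphi_n(t)=\theta_S(\varphi_n(s)\varphi_n(t)).
\]
Comparing coefficients by \eqref{phin} gives $f_*\theta(e_\alpha)=\theta(f_*e_\alpha)$ and $\theta(e_\alpha)\theta(e_\beta)=\theta(e_\alpha e_\beta)$. Moreover $\theta(1)=\theta\varphi_n(1)=1$.
\end{proof}

\begin{prop}\label{propuniv}
Let $B$ be a linear $\sss$-algebra such that $\Spec B(1_+)$ is non-empty and connected. Every family of morphisms $\varphi_S:HS\to S\otimes B$, natural in the ring $S$, is of the form $\theta_S\circ\varphi_n$ for a unique $n\geq1$ and a unique additive morphism $\theta:\Psi_n(\Z)\to B$.
\end{prop}
\begin{proof}
Evaluating on polynomial rings, one finds $b_\alpha\in B(X_+)$, almost all zero, such that $\varphi_S(\xi)=\sum\xi^\alpha\otimes b_\alpha$ for all $S$ and $\xi\in S^X$. At level $1_+$ write $\varphi_S(t)=\sum t^j\otimes\varepsilon_j$. Since this map is multiplicative and preserves $0$ and $1$, the $\varepsilon_j$ are orthogonal idempotents with sum $1$, and $\varepsilon_0=0$. Thus $\varphi_S(t)=t^n$ for a unique $n\geq1$. The equality $\varphi_S(t\xi)=t^n\varphi_S(\xi)$ shows that $b_\alpha=0$ unless $|\alpha|=n$. One must then take $\theta(e_\alpha)=b_\alpha$, and this is a morphism by Lemma \ref{lempolar}.
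\end{proof}

\section{Fixed points and incidence}\label{sectfix}

In this section we compute the intersection of $\Psi_{n,\tau}$ with the diagonal, and then its incidence with another Frobenius correspondence. Both are described by the following ideals, where $\sigma,\tau$ are endomorphisms of $R$:
\begin{equation}\label{ideal}
I_n(\sigma,\tau):=\big(d_n,\ \tau(r)^n-\sigma(r)\ :\ r\in R\big)\subset R.
\end{equation}

\subsection{The intersection with the diagonal}

\begin{thm}\label{thmfix}
Let $R$ be a ring, $\tau$ an endomorphism of $R$ and $n\geq 1$. The morphism $\varpi$ induces an isomorphism of $\sss$-algebras
\[
\Psi_{n,\tau}\wedge_{HR\wedge HR}\Delta\;\simeq\;H\big(R/I_n(\id,\tau)\big).
\]
\end{thm}
\begin{proof}
Let $I=I_n(\id,\tau)$ and $\varphi=\varphi_n\circ H\tau$. The left hand side is the coequalizer of $\lambda$ and $\varphi$. The surjective morphism $\Psi_n(R)\to H(R/I)$ induced by $\varpi$ coequalizes them, since $\lambda(\xi)^\circ=\xi$ and $\varphi(\xi)^\circ=(\tau\xi)^{[n]}$. Let $q:\Psi_n(R)\to C$ be a morphism to an arbitrary $\sss$-algebra with $q\lambda=q\varphi$, and let $h=q\lambda:HR\to C$. It suffices to show that $q(a)$ only depends on $a^\circ$ modulo $I$.

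The function $\varphi(\one)$ is constant equal to $1$, while $\lambda(\one)$ is the indicator function of the constant tuples. Hence $a=\varphi(\one)\odot a$ and $\lambda(a^\circ)=\lambda(\one)\odot a$. Since $q$ preserves $\odot$, one gets
\begin{equation}\label{diagonly}
q(a)=h(a^\circ).
\end{equation}
Let $J$ be the set of $u\in R$ such that $h(\xi+u1_x)=h(\xi)$ for all $X$, $\xi\in R^X$ and $x\in X$. It is an additive subgroup, and it remains to prove that $I\subset J$. Let $Y=X\sqcup\{y,z\}$, and let $f:Y\to X$ be the identity on $X$ with $f(y)=f(z)=x$. Let $s\in R$.

For $0<i<n$, let $e$ be the indicator function of the tuples with $i$ entries $y$ and $n-i$ entries $z$, and let $c=\lambda(\xi,0,0)+se$. Then $c^\circ=(\xi,0,0)$ and $f_*c=\lambda(\xi+s\binom ni1_x)$. By \eqref{diagonly},
\[
h\big(\xi+s\tbinom ni1_x\big)=q(f_*c)=f_*h(c^\circ)=h(\xi),
\]
so that $s\binom ni\in J$.

Next, \eqref{diagonly} gives $h(\eta)=q\varphi(\eta)=h((\tau\eta)^{[n]})$ for every $\eta$. Take $\eta=(\one,r,0)\in R^Y$, multiply both sides by $h(\xi,s,0)$ using $\odot$, and apply $f_*$. This gives $h(\xi+sr1_x)=h(\xi+s\tau(r)^n1_x)$ for all $\xi$. Hence $s(\tau(r)^n-r)\in J$, and $I\subset J$.
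\end{proof}

\subsection{Hasse--Weil zeta functions}

The ideal $I_n(\id,\id)$ commutes with localization, because the numerator of $(r/s)^n-r/s=(r^ns-rs^n)/s^{n+1}$ belongs to it. Thus, for any scheme $V$, the fibre products of Theorem \ref{thmfix} glue to a closed subscheme $\Psi_n\cap\Delta\subset V$. The degree of the spectrum of a finite ring is, as usual, the logarithm of the cardinality of the ring.

\begin{cor}\label{corhw}
Let $V$ be a scheme of finite type over $\Z$. For $n>1$ the scheme $\Psi_n\cap\Delta$ is the spectrum of a finite ring, and for $\Re s>\dim V$ one has
\[
\sum_{n>1}\deg(\Psi_n\cap\Delta)\,n^{-s}=-\frac{\zeta_V'(s)}{\zeta_V(s)}.
\]
\end{cor}
\begin{proof}
If $n$ is not a prime power then $d_n=1$ and the scheme is empty. If $n$ is a power of $p$, then $R/I_n(\id,\id)$ is a finitely generated $\F_p$-algebra in which $r^n=r$. It is therefore finite and reduced, and it is the product of the residue fields $k(v)$ of the closed points $v$ such that $n$ is a power of $\#k(v)$. The sum of $\log\#k(v)$ over these points is the $n$-th coefficient of $-\zeta_V'/\zeta_V$.
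\end{proof}

\subsection{Incidence of two correspondences}\label{sectinc}

Let $u:R\to k$ be a point of $\Spec R$ with values in a non-zero ring. The \emph{fibre} of $\Psi_{m,\sigma}$ at $u$ is the correspondence $\Psi_m(k)$, with the morphisms $\lambda\circ Hu$ and $\varphi_m\circ H(u\sigma)$.

\begin{defn}
The correspondence $\Psi_{m,\sigma}$ is \emph{incident} to $\Psi_{n,\tau}$ at $u$ if there is a morphism of $HR\wedge HR$-algebras from $\Psi_{n,\tau}$ to the fibre of $\Psi_{m,\sigma}$ at $u$.
\end{defn}

Geometrically, this means that the fibre lifts to the fibre product of the two correspondences over the square. For graphs of morphisms of schemes one recovers the points of their intersection, and for $\Psi_{m,\sigma}=\Delta$ one recovers the points of the fibre product of Theorem \ref{thmfix}.

\begin{lem}\label{lemrigid}
Let $\psi:HS\to\Psi_m(S)$ be a morphism of $\sss$-algebras, and let $\beta(s)=\psi(s)(1,\dots,m)$ for $s\in S^m$. If $\beta(\one)=1$, then $F(s):=\beta(s,1,\dots,1)$ is a ring endomorphism of $S$ and $\psi=\varphi_m\circ HF$.
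\end{lem}
\begin{proof}
We claim that for all $\xi\in S^X$ and $x_1,\dots,x_m\in X$
\begin{equation}\label{beta}
\psi(\xi)(x_1,\dots,x_m)=\beta(\xi_{x_1},\dots,\xi_{x_m}).
\end{equation}
If the $x_i$ are distinct, this is naturality for the partial map $x_i\mapsto i$. In general, evaluate $\psi(\xi\one)=\psi(\xi)\psi(\one)$, with $\one\in S^m$, at the distinct points $(x_i,i)$ and use $\beta(\one)=1$.

By \eqref{beta} the function $\beta$ is symmetric. It is multiplicative since $\psi$ preserves $\odot$. Hence $\beta(s)=\prod F(s_i)$, and $F$ is multiplicative with $F(1)=1$. Finally let $\xi=(s,s',1,\dots,1)\in S^{m+1}$, and let $f$ identify the first two indices. Evaluating $\psi(f_*\xi)=f_*\psi(\xi)$ at $(1,\dots,m)$ gives $F(s+s')=F(s)+F(s')$.
\end{proof}

\begin{thm}\label{thminc}
The correspondence $\Psi_{m,\sigma}$ is incident to $\Psi_{n,\tau}$ at $u$ if and only if $m$ divides $n$ and $u$ vanishes on $I_{n/m}(\sigma,\tau)$. The morphism realizing the incidence is then unique. Thus incidence is represented by the scheme $\Spec R/I_{n/m}(\sigma,\tau)$ if $m\mid n$, and by the empty scheme otherwise.
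\end{thm}
\begin{proof}
A morphism $\Psi_n(R)\to\Psi_m(k)$ compatible with $\lambda$ is additive by Lemma \ref{lemadd}, and it equals $u$ at level $1_+$. Such morphisms are therefore the same as $k$-linear morphisms $\theta:\Psi_n(k)\to\Psi_m(k)$. The remaining condition is
\begin{equation}\label{compat}
\theta\varphi_n(u\tau\xi)=\varphi_m(u\sigma\xi)\qquad\text{for all }\xi\in R^X.
\end{equation}

Assume that $\theta$ exists, and for a $k$-algebra $S$ let $\psi=\theta_S\varphi_n$. By \eqref{compat} for $\xi=\one$, Lemma \ref{lemrigid} applies, so that $\psi=\varphi_m\circ HF$. By \eqref{phin} the endomorphism $F$ is given by a polynomial $P\in k[t]$ independent of $S$. Since $P(st)=P(s)P(t)$, one has $P=\sum\varepsilon_jt^j$ with orthogonal idempotents $\varepsilon_j$. At level $1_+$ one has
\[
t^n=\psi(t)=P(t)^m=\sum\varepsilon_jt^{jm}.
\]
As $k\neq0$, it follows that $n=m\ell$ and $P=t^\ell$. The additivity of $P$ means that $d_\ell=0$ in $k$. Moreover the identity $\theta_S\varphi_n(\xi)=\varphi_m(\xi^{[\ell]})$ determines $\theta$: one has $\theta(e_{\ell\alpha})=e_\alpha$, and $\theta$ vanishes on the other basis elements.

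Conversely, if $n=m\ell$ and $d_\ell=0$ in $k$, this $\theta$ is a morphism by Lemma \ref{lempolar}. For this $\theta$, condition \eqref{compat} reads $\varphi_m((u\tau\xi)^{[\ell]})=\varphi_m(u\sigma\xi)$. Evaluating at $(1,\dots,m)$ for $\xi=(r,1,\dots,1)$, one sees that it is equivalent to $u(\tau(r)^\ell-\sigma(r))=0$ for all $r\in R$.
\end{proof}

\section{The spectrum of the square}\label{sectspec}

In this section we compute the topos $\sspec(HR\wedge HS)$ of \cite{CCaff} for two rings $R,S$. The later sections do not depend on this computation.

\subsection{Open sets of $\sspec(A)$}

For $g,g_1,\dots,g_n\in A(1_+)$ we write $g\in g_1+\dots+g_n$ if some $\xi\in A(n_+)$ has components $A(\delta_j)\xi=g_j$ and sum $A(\Sigma)\xi=g$, with the notations of \cite{CCaff}, \S5.2. A subset $P\subset A(1_+)$ is \emph{stable} if it contains $0$, and contains $g$ whenever $g\in g_1+\dots+g_n$ with all $g_j\in P$.

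The site of \cite{CCaff} is the ordered set of classes $g^\infty$, $g\in A(1_+)$, where $g^\infty\leq h^\infty$ when $h$ divides a power of $g$. Its topology is generated by the partitions, which are the families $g_j^\infty\leq g^\infty$ with $g\in g_1+\dots+g_n$. As is required for the comparison with rings (\cite{CCaff}, Proposition 6.1), the empty family covers $0^\infty$.

\begin{lem}\label{lemframe}
The topos $\sspec(A)$ is localic, and its open sets correspond to the stable radical ideals of the monoid $A(1_+)$.
\end{lem}
\begin{proof}
Sheaves on an ordered set form a localic topos (\cite{MM}, IX.5). Its open sets are the down-sets which contain every object that they cover. Down-sets correspond to radical ideals $P$ of the monoid. If $P$ is stable it is closed under partitions, and hence under all covers. Conversely, let $g\in g_1+\dots+g_n$ with $g_j\in P$. Then $g^2\in gg_1+\dots+gg_n$, so the $(gg_j)^\infty$ form a partition of $g^\infty$. Thus $g\in P$ if $P$ is closed under covers.
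\end{proof}

\subsection{Weighted graphs}

Let $A=HR\wedge HS$. By the colimit formula for the smash product (\cite{CCprel}, \S2.3), every element of $A(1_+)$ has the form $[E]:=v_*(ab)$. Here $a\in R^X$, $b\in S^Y$, and $v:X\times Y\to\{1\}$ is the partial map defined on a subset $E\subset X\times Y$. We view $E$ as a bipartite graph whose vertices have weights $a_x$ and $b_y$. The empty graph gives $0$. By naturality of the product, $[E]$ is unchanged when one
\begin{enumerate}
\item[(a)] merges two vertices on the same side which have the same neighbours, adding their weights;
\item[(b)] deletes a vertex which is isolated or has weight zero.
\end{enumerate}
If the set of edges $E$ is the disjoint union of $E_1,\dots,E_n$, then $[E]\in[E_1]+\dots+[E_n]$. The canonical morphism $w:A\to H(R\otimes S)$ is given by $w[E]=\sum_{(x,y)\in E}a_x\otimes b_y$, and it is surjective at level $1_+$.

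\begin{lem}\label{lemgraph}
Let $P\subset A(1_+)$ be stable, $g_1,\dots,g_n\in P$ and $g\in A(1_+)$. If $w(g)=\sum w(g_j)$, then $g\in P$.
\end{lem}
\begin{proof}
Write $E\rightsquigarrow E'$ if $[E']\in P$ implies $[E]\in P$. Let $T\subset E$ be a set of edges $(x,y)$ whose ends $x$ are distinct and whose ends $y$ all have the same weight $\beta$. Let $E'$ be obtained by replacing each $(x,y)\in T$ with $(x,y^+)$, where $y^+$ is one new vertex of weight $\beta$. We claim that $E\rightsquigarrow E'$. Add to $E$ two vertices $y^\pm$ of weights $\pm\beta$, both joined to all the ends $x$ of edges of $T$. By (a) and (b) this does not change $[E]$. The new graph is the disjoint union of $E'$ and of the pairs of edges $\{(x,y),(x,y^-)\}$, $(x,y)\in T$. Each pair has class $0$ by (a) and (b), and the claim follows. The same move is available with the two sides exchanged.

Two moves with $\#T=1$ detach an edge from the rest of the graph. Hence $E\rightsquigarrow M$, where $M$ is a matching whose edges carry the same pairs of weights as those of $E$. We view matchings as elements of the free commutative monoid on $R\times S$. The relation
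\[
M+(\alpha+\alpha',\beta)\sim M+(\alpha,\beta)+(\alpha',\beta)
\]
holds for $\rightsquigarrow$ in both directions. From left to right one splits a vertex by (a) and detaches the two edges. From right to left one uses a move with $\#T=2$ and then (a). The same is true of the symmetric relation and, by (b), of $M+(0,\beta)\sim M\sim M+(\alpha,0)$. The quotient of the monoid by these relations is $R\otimes S$. Therefore $w[E]=0$ implies $E\rightsquigarrow\emptyset$, that is $[E]\in P$.

In general let $g=[E]$ and $g_j=[E_j]$, with disjoint sets of vertices. Let $X'$ and $Y'$ be the two sides of the union of the $E_j$, and add to $X'$ one vertex so that its total weight is zero. By (a) and (b) the graph $E\sqcup(X'\times Y')$ has class $g$. It is the disjoint union of $E_1,\dots,E_n$ and of a graph $E_0$ with $w[E_0]=0$. Hence $g\in P$.
\end{proof}

\begin{thm}\label{thmspec}
$(i)$~For any rings $R,S$, the morphism $w$ induces an equivalence of topoi $\Spec(R\otimes S)\simeq\sspec(HR\wedge HS)$. In particular the diagonal $\Spec\Z\to\sspec(H\Z\wedge H\Z)$ is an equivalence.\newline
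$(ii)$~The morphism $\varpi$ induces an equivalence $\Spec(R/d_nR)\simeq\sspec(\Psi_n(R))$. In particular the spectrum of $\Psi_n(\Z)$ is the fixed point set $\Psi_n\cap\Delta$.
\end{thm}
\begin{proof}
$(i)$~Let $P$ be a stable radical ideal. By Lemma \ref{lemgraph} and the surjectivity of $w$, the set $w(P)$ is a radical ideal of the ring $R\otimes S$, and $P=w^{-1}(w(P))$. Conversely, the preimage of a radical ideal of $R\otimes S$ is a stable radical ideal. One concludes by Lemma \ref{lemframe}.\newline
$(ii)$~A stable ideal of $R=\Psi_n(R)(1_+)$ is closed under addition, as one sees using $\lambda$. It contains $\binom ni$ for $0<i<n$, since $e_{(i,n-i)}\in\Psi_n(R)(2_+)$ has components $0,0$ and sum $\binom ni$. Conversely, an ideal of the ring $R$ containing $d_n$ is stable by Lemma \ref{lemphi} $(ii)$.
\end{proof}

\section{The intersection pairing}\label{sectpair}

In this section $K$ is a finite Galois extension of $\Q$ with group $G$ and ring of integers $R$, and $\mathfrak d$ is the absolute value of its discriminant. We define a symmetric bilinear pairing on the complex vector space of \emph{divisors}, whose basis is the family $\Psi_{n,\sigma}$, $n\geq1$, $\sigma\in G$. For two distinct correspondences it is the sum of a finite term and of an archimedean term.

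For a character $\chi$ of $G$ we let $\mathfrak f_\chi$ be its Artin conductor, and we write $-L'/L(s,\chi)=\sum\Lambda_\chi(\ell)\ell^{-s}$, with $\Lambda_\chi(x)=0$ for $x\notin\N$. We let $\kappa\in G$ be a complex conjugation.

\subsection{The finite places}

\begin{defn}
For $(m,\sigma)\neq(n,\tau)$ and $m\leq n$, we let $(\Psi_{m,\sigma}\cdot\Psi_{n,\tau})_{\rm fin}$ be the degree of the incidence scheme of Theorem \ref{thminc}. We extend this by symmetry.
\end{defn}

One has $I_\ell(\sigma,\tau)=I_\ell(\sigma\tau^{-1},\id)$. Thus the degree is $0$ if $m\nmid n$, and otherwise it equals $i_{n/m}(\sigma\tau^{-1})$, where
\[
i_\ell(g):=\log\#\big(R/I_\ell(g,\id)\big),\qquad(\ell,g)\neq(1,1).
\]
The $i_\ell$ are class functions, and $i_1(g)=i_1(g^{-1})$.

\begin{lem}\label{lemfin}
$(i)$~For $\ell>1$ one has $\frac1{|G|}\sum_g\chi(g)\,i_\ell(g)=\Lambda_\chi(\ell)$.\newline
$(ii)$~One has $\sum_{g\neq1}i_1(g)=\log\mathfrak d$ and $\frac1{|G|}\sum_{g\neq1}(\chi(1)-\chi(g))\,i_1(g)=\log\mathfrak f_\chi$.
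\end{lem}
\begin{proof}
$(i)$~Both sides vanish unless $\ell=p^j$. In that case $g$ preserves $I=I_\ell(g,\id)$ and induces on the finite ring $R/I$ an automorphism equal to the $\ell$-th power map. Hence $R/I$ is reduced. It is the product of the fields $R/\mathfrak P$ over the primes $\mathfrak P\mid p$ such that $g\in\phi_{\mathfrak P}^jT_{\mathfrak P}$, where $\phi_{\mathfrak P}$ is an arithmetic Frobenius and $T_{\mathfrak P}$ is the inertia group. Since $\sum_{\mathfrak P\mid p}|T_{\mathfrak P}|\log\#(R/\mathfrak P)=|G|\log p$, the left hand side is $\log p$ times the average of $\chi$ on $\phi_{\mathfrak P}^jT_{\mathfrak P}$. This is $\Lambda_\chi(\ell)$.\newline
$(ii)$~The valuation of $I_1(g,\id)$ at $\mathfrak P$ is the minimum over $r\in R$ of the valuation of $g(r)-r$. It vanishes unless $g\in T_{\mathfrak P}$, in which case it is the ramification number of $g$. The two equalities are then Hilbert's formula for the different and the definition of the Artin conductor (\cite{Serre}, IV.1 and VI.2--3).
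\end{proof}

\subsection{The archimedean places}

Following \cite{CCprel}, the local algebra at a complex embedding is the unit ball $\Vert H\C\Vert_1\subset H\C$ of the $\ell^1$-norm. The functions $a$ with $\sum|a(x_1,\dots,x_n)|\leq1$ form a subalgebra $\Vert\Psi_n(\C)\Vert_1$, and both $\lambda$ and $\varphi_n$ map $\Vert H\C\Vert_1$ into it. Thus $\Psi_n$ extends over the archimedean places. Both algebras have $U(1)$ as group of units, so their free modules of rank one correspond to Hermitian lines. On units, $\lambda$ is the identity and $\varphi_n$ is $z\mapsto z^n$. Hence $\Psi_n$ acts on Hermitian lines by $L\mapsto L^{\otimes n}$.

We therefore describe the fibre at infinity by the groupoid $\cC_\infty$ of pairs $(\iota,L)$, where $\iota:K\to\C$ is an embedding and $L$ a Hermitian line. Its morphisms are the linear isometries $(\iota,L)\to(\iota,L')$ and the antilinear isometries $(\iota,L)\to(\bar\iota,L')$. The correspondence $\Psi_{n,\sigma}$ acts by the functor $(\iota,L)\mapsto(\iota\sigma,L^{\otimes n})$. The \emph{mass} of a groupoid is the sum of $1/\#{\rm Aut}$ over its isomorphism classes.

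\begin{defn}
For $(m,\sigma)\neq(n,\tau)$, we let $(\Psi_{m,\sigma}\cdot\Psi_{n,\tau})_\infty$ be the mass of the groupoid of pairs $(c,\eta)$, where $c$ is an object of $\cC_\infty$ and $\eta:\Psi_{m,\sigma}(c)\to\Psi_{n,\tau}(c)$ is an isomorphism.
\end{defn}

Let $\nu(g)$ be the number of embeddings $\iota$ such that $\bar\iota=\iota g$. It is a class function with $\nu(g)=\nu(g^{-1})$, and
\begin{equation}\label{nu}
\frac1{|G|}\sum_g\chi(g)\nu(g)=\chi(\kappa).
\end{equation}

\begin{lem}\label{leminf}
For $(m,\sigma)\neq(n,\tau)$ one has
\[
(\Psi_{m,\sigma}\cdot\Psi_{n,\tau})_\infty=\frac{\nu(\sigma\tau^{-1})}{2(n+m)}+\begin{cases}\dfrac{|G|}{2|n-m|}&\text{if }\sigma=\tau,\\[2mm]0&\text{otherwise.}\end{cases}
\]
\end{lem}
\begin{proof}
One can take $L=\C$. The groupoid is then that of an action of $O(2)$ on the pairs $(\iota,\eta)$, where $\eta\in O(2)$ carries $\iota\sigma$ to $\iota\tau$. Its mass is half the mass of the action of the subgroup $U(1)$. An element $z\in U(1)$ fixes $\iota$ and replaces $\eta$ by $z^n\eta z^{-m}$. This is $z^{n-m}\eta$ if $\eta$ is linear and $z^{n+m}\eta$ if $\eta$ is antilinear. Linear $\eta$ occur only when $\sigma=\tau$, and then give for each $\iota$ one orbit with stabilizer of order $|n-m|$. Antilinear $\eta$ occur when $\bar\iota\sigma=\iota\tau$, and give for each such $\iota$ one orbit with stabilizer of order $n+m$.
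\end{proof}

\subsection{Self-intersections}

We assign to the correspondences the two degrees
\[
\deg'\Psi_{n,\sigma}=\frac1n,\qquad\deg''\Psi_{n,\sigma}=1,
\]
and extend them linearly. Their ratio is the factor $n$ by which $\varphi_n$ multiplies valuations. On a product of two curves, a divisor $D'$ is numerically a combination of fibres when $D\cdot D'=\deg'D\deg''D'+\deg''D\deg'D'$ for all $D$. Rule $(i)$ below imposes this, after zeta regularization, on the sum of all the $\Psi_n$. Rule $(ii)$ is the projection formula for the map from the square of $R$ to the square of $\Z$.

\begin{prop}\label{propself}
There is a unique choice of self-intersection numbers with the following two properties.\newline
$(i)$~For $K=\Q$ and every $m$, the analytic continuation of the Dirichlet series $\sum_n\big(\Psi_m\cdot\Psi_n-\frac1m-\frac1n\big)n^{-s}$ vanishes at $s=0$.\newline
$(ii)$~For all $K$, $m$, $n$, $\tau$, the sum $\sum_\sigma\Psi_{m,\sigma}\cdot\Psi_{n,\tau}$ is $|G|$ times the number $\Psi_m\cdot\Psi_n$ computed for $\Q$.\newline
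This choice is
\begin{equation}\label{self}
\Psi_{m,\sigma}\cdot\Psi_{m,\sigma}=|G|\log\frac{2\pi}m-\log\mathfrak d+\frac{\nu(1)}{4m}.
\end{equation}
\end{prop}
\begin{proof}
For $K=\Q$ write $\Psi_m\cdot\Psi_m=c_m+\frac1{4m}$. By Lemmas \ref{lemfin} and \ref{leminf} the series in $(i)$ equals
\[
-m^{-s}\frac{\zeta'(s)}{\zeta(s)}+\sum_{\ell\mid m}\Lambda(\ell)\Big(\frac m\ell\Big)^{-s}+c_mm^{-s}-\frac{\zeta(s)}m
+\sum_n\Big(\frac{1_{n\neq m}}{2|n-m|}+\frac1{2(n+m)}-\frac1n\Big)n^{-s}.
\]
The coefficients of the last series are $O(n^{-3})$. With $\cH_j=\sum_{i\leq j}1/i$, its value at $s=0$ is
\[
\lim_{M\to\infty}\Big(\tfrac12(\cH_{m-1}+\cH_{M-m})+\tfrac12(\cH_{M+m}-\cH_m)-\cH_M\Big)=-\frac1{2m}.
\]
Since $\zeta(0)=-\frac12$ and $\zeta'(0)/\zeta(0)=\log2\pi$, the total at $s=0$ is $-\log2\pi+\log m+c_m$. Thus $(i)$ is equivalent to $c_m=\log(2\pi/m)$.

For $m\neq n$, property $(ii)$ follows from Lemma \ref{lemfin} $(i)$, Lemma \ref{leminf} and \eqref{nu}, applied with $\chi=1$. For $m=n$ it reads
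\[
\Psi_{m,\tau}\cdot\Psi_{m,\tau}+\sum_{g\neq1}\Big(i_1(g)+\frac{\nu(g)}{4m}\Big)=|G|\Big(\log\frac{2\pi}m+\frac1{4m}\Big),
\]
which is \eqref{self} by Lemma \ref{lemfin} $(ii)$.
\end{proof}

We adopt \eqref{self} from now on. For $K=\Q$ the pairing is \eqref{matrix}.

\section{The explicit formula}\label{sectexplicit}

In this section we compute the scaling limit of the pairing. For $f\in C_c^\infty(\R_+^*)$, $\sigma\in G$ and $N\geq1$, we consider the divisor
\[
D_N(f,\sigma):=\sum_{n\geq1}f(n/N)\,\Psi_{n,\sigma}.
\]
For $0<\Re\rho<1$ we let $m_\chi(\rho)$ be the order of $L(s,\chi)$ at $\rho$, counted negatively at a pole.

\subsection{The scaling limit}

\begin{lem}\label{lemriemann}
Let $f\in C_c^\infty(\R_+^*)$, and let $\gamma$ be Euler's constant. Uniformly for $x=m/N$ in a compact subset of $\R_+^*$, one has
\[
\sum_{n>m}\frac{f(n/N)}{n-m}=f(x)(\log m+\gamma)+\int_1^\infty\frac{f(ux)-f(x)/u}{u-1}\,du+O(1/N).
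\]
\end{lem}
\begin{proof}
Let $\Phi_x(t)=t^{-1}\big(f(x+t)-f(x)x/(x+t)\big)$. This function is smooth on $[0,\infty)$, it is $O(t^{-2})$ at infinity, and $\int_0^\infty|\Phi_x'|$ is bounded uniformly in $x$. For $j\geq1$ one has
\[
\frac{f(x+j/N)}j=f(x)\Big(\frac1j-\frac1{m+j}\Big)+\frac1N\Phi_x(j/N).
\]
Summing over $j$ gives $f(x)\cH_m+\int_0^\infty\Phi_x(t)dt+O(1/N)$. One concludes using $\cH_m=\log m+\gamma+O(1/m)$ and the substitution $t=x(u-1)$.
\end{proof}

\begin{thm}\label{thmexplicit}
Let $f_1,f_2\in C_c^\infty(\R_+^*)$ and $\sigma,\tau\in G$. Then
\begin{multline*}
\frac1N\,D_N(f_1,\sigma)\cdot D_N(f_2,\tau)=\hat f_1(0)\hat f_2(1)+\hat f_1(1)\hat f_2(0)\\
-\sum_\chi\overline{\chi(\sigma\tau^{-1})}\sum_\rho m_\chi(\rho)\,\hat f_1(1-\rho)\hat f_2(\rho)+O(1/N),
\end{multline*}
where $\chi$ runs through the irreducible characters of $G$.
\end{thm}
\begin{proof}
The left hand side is a class function $T(g)$ of $g=\sigma\tau^{-1}$. Hence $T(g)=\sum_\chi\overline{\chi(g)}T_\chi$, where $T_\chi=\frac1{|G|}\sum_g\chi(g)T(g)$. By Lemmas \ref{lemfin} and \ref{leminf}, \eqref{nu} and \eqref{self}, one has
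\[
T_\chi=\frac1N\sum_{m,n}f_1(m/N)f_2(n/N)\,q_\chi(m,n),
\]
where
\begin{align*}
q_\chi(m,n)&=\Lambda_\chi(n/m)+\Lambda_{\bar\chi}(m/n)+\frac{\chi(1)}{2|n-m|}+\frac{\chi(\kappa)}{2(n+m)}\qquad(m\neq n),\\
q_\chi(m,m)&=-\log\mathfrak f_\chi+\chi(1)\log\frac{2\pi}m+\frac{\chi(\kappa)}{4m}.
\end{align*}
Let $h(u)=\int f_1(x)f_2(ux)dx$. Then $h\in C_c^\infty(\R_+^*)$ and $\hat h(s)=\hat f_1(1-s)\hat f_2(s)$. The function $h^\sharp(u):=u^{-1}h(u^{-1})$ equals $\int f_1(ux)f_2(x)dx$. We compare $T_\chi$ term by term with the right hand side of \eqref{weil} in the Appendix. All the equalities below hold up to $O(1/N)$.

For fixed $\ell$ the Riemann sum $\frac1N\sum_mf_1(m/N)f_2(\ell m/N)$ equals $h(\ell)$. Only finitely many $\ell$ occur, independently of $N$. Thus the terms involving $\Lambda_\chi$, $\Lambda_{\bar\chi}$ and $\mathfrak f_\chi$ contribute
\[
\sum_{\ell>1}\big(\Lambda_\chi(\ell)h(\ell)+\Lambda_{\bar\chi}(\ell)h^\sharp(\ell)\big)-h(1)\log\mathfrak f_\chi.
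\]
The coefficient of $\chi(\kappa)$ is a Riemann sum for
\[
\iint\frac{f_1(x)f_2(y)}{2(x+y)}\,dx\,dy=\frac12\int_1^\infty\frac{h(u)+h^\sharp(u)}{u+1}\,du=W_2(h).
\]
In the coefficient of $\chi(1)$, Lemma \ref{lemriemann} shows that the terms with $n>m$ contribute
\[
\frac1{2N}\sum_m(f_1f_2)(m/N)(\log m+\gamma)+\frac12\int_1^\infty\frac{h(u)-h(1)/u}{u-1}\,du.
\]
The terms with $n<m$ give the same expression with $h^\sharp$ in place of $h$. The terms with $n=m$ give $\frac1N\sum_m(f_1f_2)(m/N)\log(2\pi/m)$. The logarithms $\log m$ cancel, and the total is $W_1(h)$.

By \eqref{weil} one thus has $T_\chi=\epsilon_\chi(\hat h(0)+\hat h(1))-\sum_\rho m_\chi(\rho)\hat h(\rho)+O(1/N)$, where $\epsilon_\chi$ is $1$ for the trivial character and $0$ otherwise. Summing over $\chi$ gives the result.
\end{proof}

\subsection{The Castelnuovo--Severi inequality}

For a family $F=(f_\sigma)_{\sigma\in G}$ of functions in $C_c^\infty(\R_+^*)$ we set $D_N(F)=\sum_\sigma D_N(f_\sigma,\sigma)$. The deduction of the next statement from Theorem \ref{thmexplicit} follows Weil \cite{Weil1,Weil2}.

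\begin{cor}\label{corcs}
The following conditions are equivalent.\newline
$(i)$~For every $F$, the divisors $D=D_N(F)$ fulfill, as $N\to\infty$,
\[
D\cdot\overline D\leq2\,\Re\big(\deg'D\;\overline{\deg''D}\big)+o(N).
\]
$(ii)$~For every irreducible character $\chi$ of $G$, the function $L(s,\chi)$ has no pole in the strip $0<\Re s<1$, and its zeros in this strip lie on the line $\Re s=\frac12$.
\end{cor}
\begin{proof}
One has $\deg'D\to\sum_\sigma\hat f_\sigma(0)$ and $\frac1N\deg''D\to\sum_\sigma\hat f_\sigma(1)$. Let $U_\chi$ be a unitary representation with character $\bar\chi$, and let $F_\chi(s)=\sum_\sigma\hat f_\sigma(s)U_\chi(\sigma)$. By Theorem \ref{thmexplicit}, condition $(i)$ means that for every $F$
\[
\sum_\chi\sum_\rho m_\chi(\rho)\,{\rm tr}\big(F_\chi(1-\rho)F_\chi(\bar\rho)^*\big)\geq0.
\]
Under $(ii)$ one has $1-\rho=\bar\rho$, and every term is non-negative.

Conversely assume $(i)$. Taking $f_\sigma=\chi(\sigma)f^\sharp$, one obtains for every Mellin transform $\phi=\hat f$
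\begin{equation}\label{pos}
\sum_\rho m_\chi(\rho)\,\phi(\rho)\overline{\phi(1-\bar\rho)}\geq0.
\end{equation}
Let $m_\chi(\rho_0)\neq0$ and $\rho_1=1-\bar\rho_0$. By the functional equation $m_\chi(\rho_1)=m_\chi(\rho_0)$. Mellin transforms are stable under products, decay rapidly in the strip, and take arbitrary values at finitely many given points. Choose one, $\phi_0$, equal to $1$ at $\rho_0$ and $\rho_1$. The set of zeros and poles $\rho\neq\rho_0,\rho_1$ with $|\phi_0(\rho)|>\frac12$ is finite. Choose $\phi_1$ vanishing on this set, with $\phi_1(\rho_0)=1$ and, if $\rho_1\neq\rho_0$, with $\phi_1(\rho_1)=-{\rm sign}\,m_\chi(\rho_0)$. For $\phi=\phi_1\phi_0^j$ and $j\to\infty$, the sum \eqref{pos} tends to $-2|m_\chi(\rho_0)|$ if $\rho_1\neq\rho_0$, and to $m_\chi(\rho_0)$ otherwise. Hence $\rho_1=\rho_0$ and $m_\chi(\rho_0)>0$.
\end{proof}

\begin{rem}
The inequality does not hold for all divisors without an error term. For $K=\Q$ one has $\Delta\cdot\Delta=\log2\pi+\frac14>2=2\deg'\Delta\,\deg''\Delta$.
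\end{rem}

\section{Relation with other approaches}\label{sectrel}

The algebraic ingredients of Section \ref{sectfrob} are classical. Proposition \ref{propuniv} is a multiplicative form of the universal property of divided powers \cite{Roby}. The numbers $d_n$ govern the stable derived functors of symmetric powers \cite{DP}, and they appear in Schwede's work \cite{Schwede} on formal group laws viewed as morphisms of $\Gamma$-rings from $H\Z$. What is new here is the use of $\varphi_n$ as a correspondence on the absolute square, and the computation of its intersections among all $\sss$-algebras.

At level $1_+$ the family $(\varphi_n)$ sends $r$ to $(r^n)_n$, which is the ghost vector of the Teichm\"uller lift of $r$. This links the $\Psi_n$ with the ghost components in \cite{Borger}. That level alone does not detect the von Mangoldt function. Indeed, the equations $r^n=r$ cut out in $\Spec\Z$ all the primes $p$ with $p-1\mid n-1$. The relation $d_n=0$ comes from the higher levels of $\Psi_n(\Z)$.

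The archimedean groupoid follows an idea of Manin \cite{Manin}, who viewed the Gamma factor as the zeta function of an infinite dimensional projective space. It is also close to the description of the archimedean factors by $\lambda$-operations in \cite{CCserre}. The cancellation between $\log m$ and the kernel $1/|n-m|$ in the proof of Theorem \ref{thmexplicit} is a discrete counterpart of Burnol's conductor operator \cite{Burnol}.

Finally, Theorem \ref{thmspec} shows that the topology of \cite{CCaff} retains from the square only its diagonal, and from $\Psi_n(\Z)$ only its fixed points. Xu \cite{Xu} has proposed a different topology, which ignores sums and for which the affine scheme determines the algebra. Sections \ref{sectfix}, \ref{sectpair} and \ref{sectexplicit} make no use of a topology on the square, and so apply in either setting.

\section{Appendix}

We recall the explicit formula for an irreducible Artin character $\chi$ over $\Q$ \cite{Weil2}. For $h\in C_c^\infty(\R_+^*)$ and $h^\sharp(u)=u^{-1}h(u^{-1})$, it reads
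\begin{multline}\label{weil}
\epsilon_\chi\big(\hat h(0)+\hat h(1)\big)-\sum_\rho m_\chi(\rho)\hat h(\rho)=\sum_{\ell>1}\big(\Lambda_\chi(\ell)h(\ell)+\Lambda_{\bar\chi}(\ell)h^\sharp(\ell)\big)\\
-h(1)\log\mathfrak f_\chi+\chi(1)W_1(h)+\chi(\kappa)W_2(h),
\end{multline}
where the sum over $\rho$ converges absolutely and
\begin{align*}
W_1(h)&=(\log2\pi+\gamma)h(1)+\frac12\int_1^\infty\frac{h(u)+h^\sharp(u)-2h(1)/u}{u-1}\,du,\\
W_2(h)&=\frac12\int_1^\infty\frac{h(u)+h^\sharp(u)}{u+1}\,du.
\end{align*}
To fix the normalizations we indicate how this form is obtained. Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\Xi(s,\chi)=\mathfrak f_\chi^{s/2}\,\Gamma_\R(s)^{(\chi(1)+\chi(\kappa))/2}\,\Gamma_\R(s+1)^{(\chi(1)-\chi(\kappa))/2}L(s,\chi).
\]
By the theorems of Hecke, Artin and Brauer, $\Xi$ is a quotient of entire functions of order one, and $\Xi(s,\chi)/\Xi(1-s,\bar\chi)$ is constant. Its zeros and poles lie in the open strip, except for poles of order $\epsilon_\chi$ at $0$ and $1$. By the residue theorem the left hand side of \eqref{weil} equals
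\[
-\frac1{2\pi i}\int_{\Re s=2}\Big(\frac{\Xi'}\Xi(s,\chi)\,\hat h(s)+\frac{\Xi'}\Xi(s,\bar\chi)\,\widehat{h^\sharp}(s)\Big)ds.
\]
One then applies Mellin inversion, together with the following two consequences of Gauss's formula for $\Gamma'/\Gamma$:
\begin{align*}
-\frac{\Gamma_\R'}{\Gamma_\R}(s)-\frac{\Gamma_\R'}{\Gamma_\R}(s+1)&=\log2\pi+\gamma+\int_1^\infty\frac{u^{-s}-u^{-1}}{u-1}\,du,\\
-\frac{\Gamma_\R'}{\Gamma_\R}(s)+\frac{\Gamma_\R'}{\Gamma_\R}(s+1)&=\int_1^\infty\frac{u^{-s}}{u+1}\,du.
\end{align*}

\end{document}
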